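# A short proof that mean-field iterations compute causal effects under network interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya and Sen proved that two iterations consistently compute causal effects in a Markov random field at high temperature. One is a mean-field iteration. The other, for Gaussian interactions, is approximate message passing (AMP). We give a short, self-contained proof of both results from one variance bound and one integration by parts. The proof removes their overlap-concentration hypothesis and gives explicit constants. It also extends to non-Gaussian interactions, a case they left open.

## 1. The theorem

### The model

Write $|x|$ for the Euclidean norm, $\|x\|_n=|x|/\sqrt n$, and $\|A\|$ for the operator norm. Fix any probability measure $\mu$ on $[-1,1]$. For a symmetric $n\times n$ matrix $A$ and a field $h\in\mathbb R^n$, let
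$$P_{A,h}(dy)\propto \exp\big(\tfrac12 y^\top Ay+h\cdot y\big)\,\mu^{\otimes n}(dy).$$
Denote averages under this measure by $\langle\cdot\rangle$, and put
$$m_i=m_i(h)=\langle y_i\rangle,\qquad w_i=w_i(h)=\langle y_i^2\rangle-m_i^2.$$

Define $\alpha(x,b)$ by requiring $\mu_{x,b}(ds)=e^{xs+bs^2/2-\alpha(x,b)}\mu(ds)$ to be a probability measure. Primes denote $x$-derivatives, so $\alpha'$ and $\alpha''$ are the mean and variance of $\mu_{x,b}$. Scalar functions act on vectors coordinatewise.

### The algorithms

Each algorithm of [BS] takes a field $h$ and returns an approximation $\hat m(h)$ to $m(h)$ after $M\ge1$ steps.

**Algorithm 1.** Set $u^0=0$ and $u^{k+1}=\alpha'(h+Au^k,0)$. Return $\hat m=u^M$.

**Algorithm 2.** Here $A=\beta G$, where $G$ is symmetric with zero diagonal and independent $N(0,1/n)$ entries above it. The $h_i$ are i.i.d. and independent of $G$. With an independent $Z\sim N(0,1)$, put
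$$\varphi=\big((\alpha')^2,\alpha''\big),\qquad \Phi(q,v)=\mathbb E\,\varphi(h_1+\beta\sqrt q\,Z,\ \beta^2v).$$
Let $Q_*=(q_*,v_*)$ be the fixed point of $\Phi$, which Section 2 shows is unique. Define
$$F(z)=\alpha'(h+z,\beta^2v_*),\qquad D(z)=\frac1n\sum_i\alpha''(h_i+z_i,\beta^2v_*).$$
Set $z^1=0$, $z^2=\sqrt{q_*}\,A\mathbf 1$, and
$$z^{k+1}=AF(z^k)-\beta^2D(z^k)F(z^{k-1})\qquad(k\ge2). \tag{1}$$
Return $\hat m=F(z^M)$. In the notation of [BS], $z^k=\beta\mathbf u^{[k]}$ and $v_*=\sigma_*^2$.

### The causal effects

Let $T$ be uniform on $\{\pm1\}^n$, and let $X$ be an independent covariate matrix with i.i.d. rows. Under treatment $t$, the mean outcome of unit $i$ is $\mathsf y_i(t)=\mathbb E_X\,m_i(\tau_0t+X\theta_0)$. The direct and indirect effects are
$$\mathrm{DE}=\frac1n\sum_i\mathbb E_T\big[\mathsf y_i(1,T_{-i})-\mathsf y_i(-1,T_{-i})\big],\qquad 
\mathrm{IE}=\frac1n\sum_i\mathbb E_T\big[\mathsf y_i(-1,T_{-i})-\mathsf y_i(-\mathbf 1)\big].$$

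To estimate them, run the algorithm once with $h=\tau_0T+X\theta_0$ and once with $\tilde h=-\tau_0\mathbf 1+X\theta_0$, and set
$$\widehat{\mathrm{DE}}_M=\frac2n\sum_iT_i\hat m_i(h),\qquad 
\widehat{\mathrm{IE}}_M=\frac1n\sum_i\big[(1-T_i)\hat m_i(h)-\hat m_i(\tilde h)\big]. \tag{2}$$
In Algorithm 2, each run uses its own fixed point and its own iterates. (The $\mathbf u^{[M]}$ in the formula for $\tilde{\mathbf m}^{[M]}$ in [BS] is a misprint for $\tilde{\mathbf u}^{[M]}$.) Let
$$\Delta_{n,M}=\max\Big\{\big|\mathbb E_{T,X}\widehat{\mathrm{DE}}_M-\mathrm{DE}\big|,\ \big|\mathbb E_{T,X}\widehat{\mathrm{IE}}_M-\mathrm{IE}\big|\Big\}.$$

**Theorem 1.**

(a) *If $\|A\|\le1/4$, Algorithm 1 satisfies*
$$\Delta_{n,M}\le3\cdot4^{-M}+12\sqrt{\operatorname{Tr}(A^2)/n}.$$

(b) *If $A=\beta G$ with $0<\beta<1/8$, Algorithm 2 satisfies, for every $M\ge1$,*
$$\lim_{n\to\infty}\mathbb P\big(\Delta_{n,M}>2^{4-M}\big)=0.$$

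When $\operatorname{Tr}(A_n^2)=o(n)$, part (a) gives $\lim_M\limsup_n\Delta_{n,M}=0$. This is Theorem 2.1 of [BS], with any $C_0<1/4$. (The inner limit there must be read as a limsup, since the sequence $A_n$ is arbitrary.)

Part (b) contains Theorem 2.2 of [BS], the harder result. That theorem is stated for $\beta$ below an unspecified threshold, and it also assumes locally uniform concentration of the overlap. The separate results of [BS] on estimating $(\tau_0,\theta_0)$ are not considered here.

### Previous proofs

In [BS], the mean-field result is deduced from a nonlinear large deviation theorem of Mukherjee and Sen [MS]. Lee, Deb and Mukherjee [LDM] prove finer fluctuation results under stronger conditions on $A$.

The Gaussian result occupies two appendices of [BS], which adapt Talagrand [T] and Chen and Tang [CT] and refer to them for many steps. The argument needs:

- overlap concentration with all moments;
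- a central limit theorem for the cavity field;
- an auxiliary iteration over self-avoiding paths, with its own law of large numbers;
- a path-counting comparison of that iteration with AMP.

I know of no other proof for general $\mu$. More is known for $\pm1$ spins:

- In a constant field, the Thouless–Anderson–Palmer (TAP) equations were proved by Talagrand [T] and Chatterjee [C] from overlap concentration. Adhikari, Brennecke, von Soosten and Yau [ABSY] proved them for $\beta^2<\log2$ by Itô calculus.
- Bolthausen [B] introduced the iteration, and [CT] identified its limit with $m$.
- Hachem [H] proves AMP convergence to $m$ with a variance profile, by combining [ABSY] with tree expansions. Fan, Li and Sen [FLS] treat orthogonally invariant couplings by a conditional second moment argument.
- The sequel [BS2] treats low temperature, using different algorithms and the Parisi formula.

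We do not improve the temperature ranges of these $\pm1$ results.

### What is new

The proof studies a single monotone function: the mean local field at a site, given that its spin equals $s$. One integration by parts shows that this function is asymptotically affine. That fact gives both the law of the spin and the Onsager correction, and hence the TAP equations. A deterministic contraction then compares (1) with those equations.

None of the four ingredients above is needed, and the distribution of the AMP iterates is never analysed. Section 6, which is not needed for Theorem 1, extends part (b) to all interactions with a finite fourth moment.

We quote only two textbook facts.

- **(P)** If a probability density $e^{-U}$ on $\mathbb R^n$ has $\nabla^2U\succeq\kappa I$ with $\kappa>0$, then $\operatorname{Var}f\le\kappa^{-1}\mathbb E|\nabla f|^2$ for smooth bounded $f$ [BL, Theorem 4.1].
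- **(W)** Let $G$ be symmetric with zero diagonal. Suppose the $\sqrt n\,G_{ij}$, $i<j$, are i.i.d. from a fixed law with mean $0$, variance $1$ and finite fourth moment. Then $\|G\|\to2$ in probability [BaS, Theorem 5.1].

## 2. Preliminaries

Let $S\sim\mu_{x,b}$ and $S_0=S-\mathbb ES$. Then
$$\alpha'''=\mathbb ES_0^3,\quad \alpha''''=\mathbb ES_0^4-3(\mathbb ES_0^2)^2,\quad 
\partial_b\alpha'=\tfrac12\operatorname{Cov}(S,S^2),\quad \partial_b\alpha''=\tfrac12\operatorname{Cov}(S_0^2,S^2).$$
Since $|S|\le1$, $|S_0|\le2$ and $\mathbb ES_0^2\le1$,
$$|\alpha'|\le1,\quad 0\le\alpha''\le1,\quad|\alpha'''|\le2,\quad|\alpha''''|\le4,\quad|\partial_b\alpha'|,\,|\partial_b\alpha''|\le\tfrac12. \tag{3}$$

We have $\partial_v\Phi=\beta^2\mathbb E\,\partial_b\varphi$, and Gaussian integration by parts gives $\partial_q\Phi=\frac{\beta^2}2\mathbb E\varphi''$. By (3), every entry of the Jacobian of $\Phi$ is at most $3\beta^2$ in absolute value. So for $\beta<1/8$ the map $\Phi$, which takes values in $[0,1]^2$, is $\frac12$-Lipschitz and has a unique fixed point.

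The first lemma uses the Gaussian decoupling of Bauerschmidt and Bodineau [BB].

**Lemma 2.** *Let $\|A\|\le1/4$ and $p\in\{1,2\}$. For all $h,c\in\mathbb R^n$,*
$$\operatorname{Var}_{P_{A,h}}\Big(\sum_jc_jy_j^p\Big)\le2|c|^2.$$
*Consequently $h\mapsto(\langle y_j^p\rangle)_j$ is $2$-Lipschitz and $h\mapsto w(h)$ is $6$-Lipschitz.*

*Proof.* Let $B=(A+I/4)^{1/2}$, so that $\|B\|^2\le1/2$. Put $\zeta=By+\gamma$, with $\gamma$ an independent standard Gaussian vector. The joint density of $(y,\zeta)$ is proportional to
$$\exp\big(-\tfrac12|\zeta|^2+(h+B\zeta)\cdot y-\tfrac18|y|^2\big).$$
So the $y_j$ are independent given $\zeta$. Also, $\zeta$ has density proportional to $e^{-U}$, where
$$U(\zeta)=\tfrac12|\zeta|^2-\sum_j\alpha\big((h+B\zeta)_j,-\tfrac14\big),\qquad 
\nabla^2U=I-B\operatorname{diag}(\alpha'')B\succeq\tfrac12I.$$

Let $f=\sum_jc_jy_j^p$. Conditional independence gives $\operatorname{Var}(f\mid\zeta)\le|c|^2$. Moreover,
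$$\nabla_\zeta\,\mathbb E[f\mid\zeta]=B\big(c_j\operatorname{Cov}(y_j^p,y_j\mid\zeta)\big)_j$$
has squared norm at most $|c|^2/2$. By (P), $\operatorname{Var}\mathbb E[f\mid\zeta]\le|c|^2$. Adding the two contributions proves the bound.

The Jacobian $J$ of $h\mapsto(\langle y_j^p\rangle)_j$ satisfies $c^\top Jx=\operatorname{Cov}(f,x\cdot y)\le2|c||x|$. Finally, $w_j=\langle y_j^2\rangle-m_j^2$ with $|m_j|\le1$. ∎

The second lemma is the classical variance formula for the Gaussian divergence, also called the second-order Stein formula [BZ].

**Lemma 3.** *Let $V:\mathbb R^N\to\mathbb R^N$ be smooth with bounded derivatives, $L$-Lipschitz, and zero at the origin. For a standard Gaussian vector $g$,*
$$\mathbb E\big(g\cdot V(g)-\operatorname{div}V(g)\big)^2\le2NL^2.$$

*Proof.* The Gaussian adjoint of $\partial_j$ is $\partial_j^*=g_j-\partial_j$, and $\partial_j\partial_k^*=\partial_k^*\partial_j+\mathbf 1_{j=k}$. Hence
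$$\mathbb E\Big(\sum_j\partial_j^*V_j\Big)^2=\sum_{j,k}\mathbb E\big[V_j\,\partial_j\partial_k^*V_k\big]
=\mathbb E|V|^2+\mathbb E\operatorname{Tr}\big((\nabla V)^2\big).$$
Each of the last two terms is at most $NL^2$. ∎

## 3. The mean-field iteration

**Proposition 4.** *If $\|A\|\le1/4$, then for every $h$,*
$$\|u^M-m\|_n\le4^{-M}+4\sqrt{\operatorname{Tr}(A^2)/n}.$$

*Proof.* Let $\Psi(u)=\alpha'(h+Au,0)$, and let $A_i$ be the $i$th row of $A$. Conditioning on all spins except $y_i$ gives
$$m_i=\big\langle\alpha'(h_i+A_i\cdot y-A_{ii}y_i,\ A_{ii})\big\rangle.$$
By (3) and Lemma 2,
$$|m_i-\Psi(m)_i|\le\big\langle|A_i\cdot(y-m)|\big\rangle+\tfrac32|A_{ii}|\le3|A_i|.$$
Since $\Psi$ is $\frac14$-Lipschitz,
$$\|u^{k+1}-m\|_n\le\tfrac14\|u^k-m\|_n+3\sqrt{\operatorname{Tr}(A^2)/n}.$$
Iterate, starting from $\|u^0-m\|_n\le1$. ∎

## 4. The AMP iteration

**Proposition 5.** *In the setting of Algorithm 2, let $\beta<1/8$. There are random variables $\delta_n\ge0$ with $\mathbb E\delta_n\to0$ such that*
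$$\|F(z^M)-m\|_n\le2^{2-M}+\delta_n\qquad\text{for all }M\ge1.$$

*Proof.* Write $R\approx R'$ if $R-R'\to0$ in probability. For uniformly bounded quantities this implies convergence in $L^2$. By (W), the event $\|A\|\le1/4$ has probability tending to one.

Delete site $n$ from $A$ and $h$ to obtain $\bar A$ and $\bar h$, and note that $\|\bar A\|\le\|A\|$. The deleted column is
$$a=(A_{jn})_{j<n}=\varepsilon g,\qquad\varepsilon=\beta/\sqrt n,$$
where $g$ is standard Gaussian and independent of $(\bar A,h)$. In particular $\mathbb E|a|^2\le\beta^2$.

Given $y_n=s$, the other spins have law $P_{\bar A,\bar h+sa}$. For every $s\in[-1,1]$, let $\bar m(s)$ and $\bar w(s)$ be the mean and variance vectors of this law. Define
$$\ell(s)=a\cdot\bar m(s),\qquad\xi=\ell(0),\qquad 
\bar Q=(\bar q,\bar v)=\frac1n\sum_{j<n}\big(\bar m_j(0)^2,\ \bar w_j(0)\big).$$

The function $\ell$ is the $s$-derivative of the log-partition function of $P_{\bar A,\bar h+sa}$, which is convex in $s$. Therefore $\ell$ is nondecreasing, and the law $\nu$ of $y_n$ satisfies
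$$\nu(ds)\propto\exp\Big(h_ns+\int_0^s\ell(t)\,dt\Big)\mu(ds),\qquad (Am)_n=\int\ell\,d\nu. \tag{4}$$
The second identity is the tower property.

**Step 1: $\ell$ is asymptotically affine.** We claim that
$$\eta:=\sup_{|s|\le1}\big|\ell(s)-\xi-\beta^2\bar vs\big|\approx0. \tag{5}$$

Fix $s$, and condition on $(\bar A,\bar h)$ with $\|\bar A\|\le1/4$. Regard $V=\varepsilon\,(\bar m(s)-\bar m(0))$ as a function of $g$. It vanishes at $0$ and is $2\varepsilon^2$-Lipschitz by Lemma 2. Its derivatives of each order are bounded, because the spins are bounded. Moreover,
$$g\cdot V=\ell(s)-\xi,\qquad\operatorname{div}V=s\varepsilon^2\sum_{j<n}\bar w_j(s).$$
Lemma 3 and Lemma 2 give, respectively,
$$\mathbb E_g\big(\ell(s)-\xi-\operatorname{div}V\big)^2\le\frac{8\beta^4}n,$$
$$|\operatorname{div}V-\beta^2\bar vs|\le\varepsilon^2\sqrt n\,|\bar w(s)-\bar w(0)|\le\frac{6\beta^2|a|}{\sqrt n}.$$

Thus $\ell(s)\approx\xi+\beta^2\bar vs$ for each fixed $s$. Since $\ell$ is nondecreasing and $0\le\beta^2\bar v\le1$, the supremum $\eta$ exceeds the maximum over the grid $\{j/K:|j|\le K\}$ by at most $1/K$. Letting $n\to\infty$ and then $K\to\infty$ proves (5).

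By (4), the density of $\nu$ with respect to $\mu_{h_n+\xi,\,\beta^2\bar v}$ lies in $[e^{-2\eta},e^{2\eta}]$. So (4) and (5) yield
$$m_n\approx\alpha'(h_n+\xi,\beta^2\bar v),\qquad 
w_n\approx\alpha''(h_n+\xi,\beta^2\bar v),\qquad 
(Am)_n\approx\xi+\beta^2\bar v\,m_n. \tag{6}$$

**Step 2: $\bar Q\approx Q_*$.** Let $Y_i=(m_i^2,w_i)$ and $Q=\frac1n\sum_iY_i$.

Suppose $\|\bar A\|\le1/4$. Given $y_n$, the field on the other spins differs from $\bar h$ by at most $|a|$. Apply Lemma 2 and average over $y_n$: for $p=1,2$, the vector $(\langle y_j^p\rangle)_{j<n}$ is within $2|a|$ of its value under $P_{\bar A,\bar h}$. Hence $|Q-\bar Q|\le10|a|/\sqrt n+2/n$, and so $Q\approx\bar Q$.

Given $(\bar A,\bar h)$, the variable $\xi$ is $N(0,\beta^2\bar q)$ and independent of $h_n$. Thus
$$\mathbb E\big[\varphi(h_n+\xi,\beta^2\bar v)\mid\bar A,\bar h\big]=\Phi(\bar Q). \tag{7}$$
We use symmetry between sites, as in the cavity method [T], and then (6) and (7):
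$$\begin{aligned}
\mathbb E|Q-Q_*|^2&=\mathbb E\,(Q-Q_*)\cdot(Y_n-Q_*)\\
&=\mathbb E\,(\bar Q-Q_*)\cdot\big(\varphi(h_n+\xi,\beta^2\bar v)-Q_*\big)+o(1)\\
&=\mathbb E\,(\bar Q-Q_*)\cdot\big(\Phi(\bar Q)-\Phi(Q_*)\big)+o(1)\\
&\le\tfrac12\,\mathbb E|Q-Q_*|^2+o(1).
\end{aligned}$$
Therefore $\bar Q\approx Q\approx Q_*$.

**Step 3: the TAP equations.** Put
$$z=Am-\beta^2v_*m.$$
By (6) and Step 2, $z_n\approx\xi$. By (3) and (6), it follows that
$$m_n\approx F(z)_n,\qquad w_n\approx\alpha''(h_n+z_n,\beta^2v_*).$$
These quantities are bounded, the sites are exchangeable, and $\frac1n\sum_iw_i\approx v_*$ by Step 2. Hence
$$r:=\|F(z)-m\|_n+|D(z)-v_*|\quad\text{satisfies}\quad\mathbb Er\to0.$$

**Step 4: contraction.** Suppose $\|A\|\le1/4$, and let $e_k=\|z^k-z\|_n$. By (3),
$$\|F(z^k)-m\|_n\le e_k+r,\qquad|D(z^k)-v_*|\le2e_k+r.$$
Subtracting the definition of $z$ from (1) gives
$$z^{k+1}-z=A\big(F(z^k)-m\big)-\beta^2D(z^k)\big(F(z^{k-1})-m\big)-\beta^2\big(D(z^k)-v_*\big)m.$$
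Since $0\le D\le1$ and $\|m\|_n\le1$,
$$e_{k+1}\le\tfrac14(e_k+r)+\tfrac1{64}(e_{k-1}+r)+\tfrac1{64}(2e_k+r).$$
We have $e_1,e_2\le1$, so induction gives $e_k\le2^{2-k}+r$. Thus
$$\|F(z^M)-m\|_n\le2^{2-M}+2r.$$
The left side is always at most $2$, so $\delta_n=2r+2\cdot\mathbf 1\{\|A\|>1/4\}$ has the required properties. ∎

## 5. Proof of Theorem 1

Since $T_i$ is a fair sign independent of $(T_{-i},X)$,
$$\mathbb E_T\,\mathsf y_i(\pm1,T_{-i})=\mathbb E_{T,X}\big[(1\pm T_i)\,m_i(h)\big].$$
So DE and IE are the $\mathbb E_{T,X}$-expectations of the expressions (2), with $m$ in place of $\hat m$. It follows that
$$\Delta_{n,M}\le\mathbb E_{T,X}\Big[2\|\hat m(h)-m(h)\|_n+\|\hat m(\tilde h)-m(\tilde h)\|_n\Big].$$
Proposition 4 now gives (a).

For (b), both $h$ and $\tilde h$ have i.i.d. coordinates independent of $G$. Applying Proposition 5 to each gives
$$\Delta_{n,M}\le12\cdot2^{-M}+\mathbb E_{T,X}[2\delta_n+\tilde\delta_n].$$
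The last term has expectation tending to zero, and Markov's inequality finishes the proof. ∎

## 6. Non-Gaussian interactions

Section 4(v) of [BS] leaves open whether AMP still converges to the mean vector for non-Gaussian interactions, for example sub-Gaussian ones. Four moments suffice.

**Theorem 6.** *Proposition 5 and Theorem 1(b) hold for every matrix $G$ as in (W).*

*Proof.* Gaussianity of $G$ was used only in (7) and in proving $g\cdot V\approx\beta^2\bar vs$ in Step 1.

For (7), replace the $g_j$ in $\xi=\varepsilon\sum_jg_j\bar m_j(0)$ by Gaussians one at a time, as in Lindeberg's method. Since $|\bar m_j(0)|\le1$ and $\varphi'''$ is bounded, each replacement costs $O(\varepsilon^3)$ by Taylor's theorem. So (7) holds up to a uniform error $O(n^{-1/2})$, which suffices.

For Step 1, condition as before and put $L=2\varepsilon^2$. Let $\mathbb E_j$ integrate out $g_j$ only. Split $g\cdot V=S_1+S_2$, where
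$$S_1=\sum_jg_j\,\mathbb E_jV_j,\qquad S_2=\sum_jg_j\,(V_j-\mathbb E_jV_j).$$

*The term $S_1$.* For $j\ne k$, put $W_{jk}=\mathbb E_j\mathbb E_k[g_kV_j]$. The variable $g_k\mathbb E_jV_j$ does not depend on $g_j$, and $g_j\mathbb E_kV_k$ does not depend on $g_k$. So their product has expectation $\mathbb E[W_{jk}W_{kj}]$. By Cauchy–Schwarz and Jensen,
$$\mathbb ES_1^2\le\mathbb E|V|^2+\sum_{j\ne k}\mathbb EW_{jk}^2
\le\mathbb E|V|^2+\sum_k\mathbb E\big|\mathbb E_k[g_kV]\big|^2\le2nL^2=\frac{8\beta^4}n.$$
The last inequality holds because $\mathbb E_k[g_kV]=\mathbb E_k[g_k(V-V|_{g_k=0})]$ has norm at most $L$.

*The term $S_2$.* We have $\partial_jV_j=s\varepsilon^2\bar w_j(s)$. Also $|\partial_j^2V_j|\le2\varepsilon^3$, since the third central moment of a spin is at most $2$ in absolute value. Taylor's theorem in the $j$th coordinate gives
$$|V_j-\mathbb E_jV_j-g_j\partial_jV_j|\le\varepsilon^3(g_j^2+1).$$
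Combining this with $|\bar w(s)-\bar w(0)|\le6|a|$,
$$|S_2-\beta^2\bar vs|\le\varepsilon^3\sum_j\big(|g_j|^3+|g_j|\big)+6\varepsilon^2|a|\Big(\sum_jg_j^4\Big)^{1/2}+\varepsilon^2\Big|\sum_j(g_j^2-1)\bar w_j(0)\Big|.$$
Each term has expectation $O(n^{-1/2})$. For the last one, this is because $\bar w(0)$ does not depend on $g$, so the summands are independent and centred. Hence $g\cdot V\approx\beta^2\bar vs$, and the rest of the proof is unchanged. ∎
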